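\documentstyle[aps,pre]{revtex}

\begin{document}

\draft

\title{Pore suction and the frictional mechanics of an immersed granular layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

The friction of a plate sliding on an immersed granular layer is studied
theoretically. At low normal stress the transient force is known to be linear
in the dilation rate, with a coefficient that has so far been fitted. We derive
this law from the flow of water into the dilating shear zone. The resistance to
that flow is enclosed between two explicit bounds, which hold for any convex
plate and coincide for thin layers. With one constant taken from a separate
static test, the calculated coefficient is $(8.8$--$10.5)\times10^3$~kg/s; the
measured one is $(10.7\pm0.5)\times10^3$~kg/s. The same law contains the
dependence on dilation per unit slip that is found at high stress. We prove
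that the force has a single maximum, which grows as the square root of the
driving velocity under fast driving. When the layer can recompact, we find a
Lyapunov function that remains valid while the plate is stuck. It shows that
steady sliding is reached from every initial condition whenever it is linearly
stable. It also determines the nature of the stick-slip transition in the
inertia-free model of Lacombe, Zapperi, and Herrmann, which they left open.

\end{abstract}

\section{INTRODUCTION}

A dense granular material has to expand before it can be sheared
\cite{Reynolds}, and its friction depends on this expansion. G\'eminard,
Losert, and Gollub \cite{GLG} measured both quantities for a light plate pushed
over glass beads under water. They found that the height $h$ of the plate
relaxes exponentially with the slip $x$, and that the frictional force follows
\begin{equation}
F\simeq F_d+\nu\,{dh\over dt},\qquad \nu=(10.7\pm0.5)\times10^3~{\rm kg/s},
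\label{empirical}
\end{equation}
where $F_d$ is the steady value. This was unexpected. The work needed to lift a
plate of weight $Mg$ gives instead $F=F_d+Mg\,dh/dx$, in agreement with
experiments at stresses a million times higher \cite{Marone}. What sets the
value of $\nu$, and why do the two experiments obey different laws?

Later studies of this system have not answered these questions. Lacombe,
Zapperi, and Herrmann \cite{LZH} added a static strength and a slow
recompaction to the model of Ref.~\cite{GLG} and obtained stick-slip motion.
They neglected hydrodynamic effects and treated $\nu$ as adjustable. They
computed the linear stability threshold, but without inertia the coefficient
that fixes the type of bifurcation vanished, and they turned to numerical
integration. Divoux and G\'eminard \cite{Divoux} varied the fluid, the beads,
and the plate, and reported the steady friction and the total dilation.

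On the other hand, it has long been understood that dilation lowers the pore
pressure and thereby strengthens a saturated material. This mechanism is used
in the mechanics of faults \cite{Frank,Segall,Sarma}, of underwater cutting
\cite{vanOs}, of landslides and avalanches \cite{Iverson,Pailha}, and of
impacts and suspensions \cite{Jerome}. We take the mechanism from that
literature. To our knowledge it has not been used to calculate $\nu$. The
present work goes beyond the earlier studies in three respects. First, we solve
the drainage problem of a finite plate to within rigorous bounds, so that $\nu$
becomes a prediction. Second, we obtain bounds on the maximum force that are
sharp for both slow and fast driving. Third, we replace the linear stability
analysis by a global one that includes the stick phases, both for the law
derived here and for that of Ref.~\cite{LZH}.

The physical assumptions are set out in Sec.~II, and their consequences are
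derived in Sec.~III. Section~IV compares the results with published
measurements and with earlier theories. No new experiments or simulations are
reported.

\section{THEORETICAL METHODS}
\subsection{Introduction}

The granular layer occupies $-H<z<0$, is unbounded horizontally, and rests on
an impermeable base. It has permeability $\kappa$ and is submerged in a liquid
of viscosity $\eta$. A rigid, impermeable plate of submerged weight $Mg$ covers
a convex region $\Omega$ of the surface, of area $A$. We make the following
assumptions.

(a) The grains and the liquid are incompressible, the pore flow obeys Darcy's
law, and inertia is negligible.

(b) The plate stays level. Shear and dilation are confined to a zone just
beneath it that is thin compared with $H$. In Ref.~\cite{GLG} this zone was
inferred to be a few beads thick, in a layer about thirty beads deep.

(c) During slip, the shear stress in this zone is a coefficient $\mu$ times the
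normal stress carried by the grains.

The dilation law and the coefficient $\mu$ are taken from earlier work, as
described next.

\subsection{Driving system, dilation, and friction coefficient}

The plate is pushed through a spring of stiffness $k$ whose other end moves at
velocity $V>0$. Writing $v=\dot x\ge0$ for the velocity of the plate, we have
\begin{equation}
\dot F=k(V-v).
\label{spring}
\end{equation}
Let $y=-h$ be the depth of the plate below its fully dilated position. We use
\begin{equation}
\dot y=-{y\over R}\,v+{y_m-y\over\tau},\qquad 0<y\le y_m .
\label{dilation}
\end{equation}
The first term is the exponential dilation measured in Ref.~\cite{GLG}, with
$R$ close to the bead radius. The second, introduced in Ref.~\cite{LZH},
describes recompaction toward $y_m$ over a time $\tau$.

Slip raises the plate along a slope $y/R$, which adds to the friction
coefficient:
\begin{equation}
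\mu=\mu_d+\chi\,{y\over R},\qquad F_d=\mu_dMg .
\label{mu}
\end{equation}
This is the usual stress-dilatancy relation. Taylor's work balance
\cite{Taylor} gives $\chi=1$, and tests on sands give somewhat smaller values
\cite{Bolton}. We allow any $\chi\ge0$.

\subsection{Normal stress: effect of the pore flow}

When the plate rises, the volume beneath it grows while the volume of grains
does not. Liquid must therefore enter the shear zone at a rate $\dot h$ per
unit area. It can come only through the layer, from the free surface around the
plate. The pore pressure in excess of hydrostatic is then
$p=-(\eta\dot h/\kappa)\,w$, where $w$ is the finite-energy solution of
\begin{equation}
\nabla^2w=0,\qquad
\partial_zw=0\ \ (z=-H),\qquad
\partial_zw=1\ \ (z=0,\ {\rm in}\ \Omega),\qquad
w=0\ \ (z=0,\ {\rm outside}\ \Omega).
\label{darcy}
\end{equation}
The vertical balance of the plate shows that the grains carry the load
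\begin{equation}
Mg-\int_\Omega p\,dA=Mg+\Gamma\dot h,\qquad
\Gamma={\eta\over\kappa}\,Q,\qquad
Q=\int_\Omega w\,dA=\int|\nabla w|^2\,d^3r .
\label{load}
\end{equation}
The last equality follows from Green's identity. We call $\Gamma$ the suction
coefficient. The length cubed $Q$ depends only on $\Omega$ and $H$.

\section{RESULTS}

\subsection{Friction law}

\subsubsection{Description}

The suction is not uniform under the plate. However, $\mu$ is uniform, so only
the total load matters, and the force during slip is
\begin{equation}
F=\left(\mu_d+\chi{y\over R}\right)\left(Mg+\Gamma\dot h\right).
\label{law}
\end{equation}
The plate is stuck when $F$ is below the value of this expression at $v=0$. We
assume $\Gamma y_m/\tau<Mg$, so that the load is always positive.

If recompaction is negligible, then $y/R=dh/dx$ and
\begin{equation}
F-F_d=\chi Mg\,{dh\over dx}+\mu\Gamma\,{dh\over dt}.
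\label{twoterms}
\end{equation}
The first term is the law found at high stress, and the second has the form of
Eq.~(\ref{empirical}). For $v\sim V$ and $\chi\sim1$, their ratio is of order
\begin{equation}
\Pi={\mu_d\Gamma V\over Mg}.
\label{Pi}
\end{equation}
In steady sliding $\dot h=0$, and the suction makes no contribution.

\subsubsection{Suction coefficient}

Let $u$ solve the two-dimensional problem $-\nabla^2u=1$ in $\Omega$, with
$u=0$ on the edge, and define
\begin{equation}
P=\int_\Omega u\,dA=\int_\Omega|\nabla u|^2dA,\qquad
I=\oint_{\partial\Omega}|\nabla u|^2ds .
\end{equation}
The quantity $4P$ is the torsion constant of a bar of cross section $\Omega$. We
find that, for every convex plate with a piecewise smooth edge and every depth,
\begin{equation}
{P\over H}\ \le\ {\kappa\Gamma\over\eta}\ \le\
{P\over H}+{I\over\sqrt3}+{HA\over3}.
\label{bounds}
\end{equation}
In particular, $\Gamma\simeq\eta P/\kappa H$ for a thin layer. The derivation
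uses the classical principles of Dirichlet and Thomson \cite{Polya}.

For the lower bound, let $\psi$ be any function that vanishes on the free
surface. Green's identity gives
$\int\nabla w\cdot\nabla\psi\,d^3r=\int_\Omega\psi\,dA$. Expanding
$\int|\nabla(w-\psi)|^2d^3r\ge0$ then gives
$Q\ge2\int_\Omega\psi\,dA-\int|\nabla\psi|^2d^3r$. We take $\psi=u/H$ at all
depths below the plate and $\psi=0$ elsewhere, and obtain $Q\ge P/H$.

For the upper bound, let ${\bf j}$ be any divergence-free field with $j_z=1$ on
the plate and $j_z=0$ on the base. Then $\int{\bf j}\cdot\nabla w\,d^3r=Q$, and
the Schwarz inequality gives $Q\le\int|{\bf j}|^2d^3r$. Any horizontal field
${\bf J}$, independent of $z$ and with $\nabla\cdot{\bf J}=1$ in $\Omega$,
provides such a ${\bf j}$ through
\begin{equation}
{\bf j}=-{{\bf J}\over H}+\left(1+{z\over H}\right)(\nabla\cdot{\bf J})\,
\hat{\bf z},\qquad
\int|{\bf j}|^2d^3r=\int\left[{|{\bf J}|^2\over H}
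+{H\over3}(\nabla\cdot{\bf J})^2\right]dA .
\label{trial}
\end{equation}
In $\Omega$ we take ${\bf J}=-\nabla u$, which contributes $P/H+HA/3$.

Outside $\Omega$ we use the arc length $s$ along the edge and the distance $n$
along the outward normal $\hat{\bf n}$. By convexity the normals do not cross,
and $dA=(1+\gamma n)\,ds\,dn$, where $\gamma(s)\ge0$ is the curvature. With
$J_0(s)$ the value of $|\nabla u|$ on the edge, we take
\begin{equation}
{\bf J}={J_0(s)\,e^{-n/\ell}\over1+\gamma n}\,\hat{\bf n},
\end{equation}
and ${\bf J}=0$ in the sector facing each corner. The normal component of
${\bf J}$ is continuous everywhere, and outside the plate
$\nabla\cdot{\bf J}=-|{\bf J}|/\ell$. Since $1+\gamma n\ge1$, the exterior
contributes at most $(1/H+H/3\ell^2)\,I\ell/2$ to Eq.~(\ref{trial}). The choice
$\ell=H/\sqrt3$ makes this $I/\sqrt3$ and establishes Eq.~(\ref{bounds}).

For a rectangle of sides $L$ and $W$, the standard torsion series
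\cite{Timoshenko} is
\begin{equation}
P={LW^3\over12}\left[1-{192\,W\over\pi^5L}\sum_{n\ {\rm odd}}
{\tanh(n\pi L/2W)\over n^5}\right],\qquad
I=2\left({\partial P\over\partial L}+{\partial P\over\partial W}\right).
\label{rectangle}
\end{equation}
The second relation is Hadamard's formula, according to which an outward
displacement $\delta n$ of the edge changes $P$ by
$\oint|\nabla u|^2\delta n\,ds$.

In summary, a force linear in the dilation rate follows from the conservation
of liquid. For a thin layer its coefficient is proportional to the viscosity
and to the fourth power of the plate size, and inversely proportional to the
permeability and the depth. It does not depend on the direction of sliding.

\subsection{Transient regime}

\subsubsection{Description}

We now consider the start of the motion, on times short compared with $\tau$,
and set $\tau=\infty$. Slip begins at $t=0$ with $x=v=0$ and $y=\Delta h$, so
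that $y=\Delta h\,e^{-x/R}$. Equation~(\ref{law}) becomes
\begin{equation}
F=F_s(x)+D(x)\,v=F_s(0)+k(Vt-x),\qquad F_s=\mu Mg,\qquad D=\mu\Gamma y/R .
\label{transient}
\end{equation}
Here $F_s'\le0$ and $D'<0$, with $F_s\to F_d$ and $D\to0$ at large $x$. The
static overshoot is
\begin{equation}
\Delta F=F_s(0)-F_d=\chi Mg\,\Delta h/R .
\label{static}
\end{equation}
The empirical model of Ref.~\cite{GLG}, without inertia, is the special case
$\chi=0$, $\mu_d\Gamma=\nu$.

For all values of the parameters, the force rises to a single maximum and then
falls monotonically to $F_d$. Indeed, differentiating Eq.~(\ref{transient})
gives
\begin{equation}
D\dot v=k(V-v)-F_s'\,v-D'v^2 .
\end{equation}
The right side is positive for $0\le v\le V$. Hence $v>0$ for $t>0$, and $v$
can cross $V$ only once, from below. Because $F>0$, we have $x<Vt+F_s(0)/k$,
and the solution exists for all times. Also $x\to\infty$, since a bounded $x$
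would make $F$, and therefore $v$, grow without limit.

If $v$ never reached $V$, the force would increase forever from
$F_s(0)\ge F_d$ while remaining below $F_s+DV\to F_d$, which is impossible.
After the crossing, $F$ decreases and stays above $F_d$. A limit larger than
$F_d$ would give $v\to\infty$ and $\dot F\to-\infty$, so the limit is $F_d$.

At the maximum $v=V$ exactly, and Eq.~(\ref{twoterms}) gives
\begin{equation}
\nu_{\rm peak}\equiv{F_{max}-F_d\over\dot h}={\chi Mg\over V}+\mu\Gamma ,
\qquad \mu=\mu_d+\chi\,{\dot h\over V},
\label{nupeak}
\end{equation}
where $\dot h$ is the dilation rate at that instant.

\subsubsection{Maximum frictional force}

Let $\mu_0=\mu_d+\chi\Delta h/R$ and $\bar\mu=\mu_d+\chi\Delta h/2R$, and
define
\begin{equation}
F_v=\sqrt{2kV\,\Gamma\bar\mu\,\Delta h}.
\label{Fv}
\end{equation}
The maximum force satisfies
\begin{eqnarray}
\Delta F\ \le\ F_{max}-F_d&\le&\Delta F+
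\min\left\{F_v,\ \mu_0\Gamma V{\Delta h\over R}\right\},
\label{upper}\\
F_{max}-F_d&\ge&F_v-kR\left(1+\ln{F_v\over kR}\right)
\qquad{\rm if}\ F_v>kR .
\label{lower}
\end{eqnarray}
Thus $F_{max}-F_d\to\Delta F$ as $V\to0$, while $(F_{max}-F_d)/F_v\to1$ as
$V\to\infty$. A force that is linear in the dilation rate therefore produces a
peak that grows only as $V^{1/2}$.

The first inequality holds because $F$ starts at $F_s(0)$. The bound linear in
$V$ follows from Eq.~(\ref{transient}) with $v=V$. For the other two, we
integrate $F-F_s=\mu\Gamma\dot h$ in time:
\begin{equation}
\int_0^t(F-F_s)\,dt'=\Gamma U(x),\qquad
U(x)=\mu_d\Delta h\left(1-e^{-x/R}\right)
+{\chi\Delta h^2\over2R}\left(1-e^{-2x/R}\right).
\label{impulse}
\end{equation}
Note that $\bar\mu\Delta h\,(1-e^{-x/R})\le U\le\bar\mu\Delta h$.

Up to the maximum, $f=F-F_s(0)$ rises from zero at a rate no larger than $kV$,
so its time integral is at least $f_{max}^2/2kV$. Since $f\le F-F_s$,
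Eq.~(\ref{impulse}) gives $f_{max}\le F_v$. This completes Eq.~(\ref{upper}).

Conversely, $F-F_s\le\Delta F+kVt$, so that
$\Gamma U\le\Delta F\,t+kVt^2/2$. It follows that
\begin{equation}
(\Delta F+kVt)^2\ge2kV\Gamma U\ge F_v^2\left(1-e^{-x/R}\right)^2 .
\end{equation}
Since $F-F_d=\Delta F+kVt-kx$, we have $F-F_d\ge F_v(1-e^{-x/R})-kx$ at every
$x$. The choice $x=R\ln(F_v/kR)$ gives Eq.~(\ref{lower}).

\subsubsection{Excess work}

The work done during the overshoot obeys
\begin{equation}
{1\over Mg\,\Delta h}\int_0^\infty(F-F_d)\,dx\ \ge\
\chi+{\bar\mu\Gamma V\over Mg},
\label{work}
\end{equation}
with equality when $\chi=0$. To see this, write $F=F_s+\zeta$, where
$\zeta\ge0$ vanishes at $t=0$ and as $t\to\infty$. The part $F_s-F_d$
contributes $\chi Mg\Delta h$ to the integral. Using $v=V-\dot F/k$ and
$\dot F=\dot\zeta+F_s'v$, the remainder is
\begin{equation}
\int\zeta\,dx=V\int\zeta\,dt-{1\over k}\int\zeta F_s'\,dx .
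\end{equation}
The first term equals $V\Gamma\bar\mu\Delta h$ by Eq.~(\ref{impulse}), and the
second is nonnegative.

\subsection{Steady sliding and stick-slip motion}

\subsubsection{Description}

We now keep $\tau$ finite and consider the family of laws
\begin{equation}
F=F_0+Ky-\nu(y)\,\dot y,\qquad \nu(y)=\nu_0+\nu_1y,\qquad
\nu_0>0,\qquad 0\le\nu_1y_m\le\nu_0 .
\label{family}
\end{equation}
Equation~(\ref{law}) corresponds to $F_0=F_d$, $K=\chi Mg/R$, and
$\nu(y)=\mu\Gamma$. The restriction on $\nu_1$ then reads
$\chi y_m/R\le\mu_d$, which for the beads of Ref.~\cite{GLG} allows $y_m$ up to
about $14~\mu$m even if $\chi=1$. The law of Ref.~\cite{LZH} is
$F=F_d+(\beta+\nu v)y/R$, with constant $\beta$ and $\nu$. By
Eq.~(\ref{dilation}), it corresponds to $F_0=F_d+\nu y_m/\tau$,
$K=\beta/R-\nu/\tau$, and $\nu_1=0$.

Both stick and slip are described by Eqs.~(\ref{spring}) and (\ref{dilation})
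together with
\begin{equation}
v={R\,[F-F_s(y)]_+\over\nu(y)\,y},\qquad
F_s(y)=F_0+Ky-\nu(y)\,{y_m-y\over\tau},
\label{velocity}
\end{equation}
where $[a]_+=\max(a,0)$. This is a locally Lipschitz system in the plane
$(y,F)$. Its only fixed point is steady sliding, with $v=V$ and $y=y_*$. We
define
\begin{equation}
y_*={y_mR\over R+V\tau},\qquad \nu_*=\nu(y_*),\qquad k_c={Ky_*\over R}.
\label{kc}
\end{equation}
For $\nu_1=0$, $k_c$ is the linear threshold found in Ref.~\cite{LZH}. The
following statements hold for all initial conditions with $0<y\le y_m$,
however far from steady sliding.

(i) If $k>k_c$, steady sliding is stable and every motion tends to it. The same
is true at $k=k_c$ if $\nu_1>0$.

(ii) If $k<k_c$, every motion other than steady sliding tends to a periodic
orbit.

(iii) If $\nu_1>0$, the bifurcation at $k_c$ is supercritical. To leading
order, the amplitude $a$ of the oscillation of $y$ is given by
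\begin{equation}
a^2={4\nu_*y_*\over\nu_1}\left(1-{k\over k_c}\right).
\label{amplitude}
\end{equation}

(iv) If $\nu_1=0$ and $k=k_c$, the fixed point is surrounded by a continuum of
periodic orbits. The outermost one just touches $v=0$ and attracts all motions
outside it. For any $k<k_c$, every periodic orbit includes a stick phase of
nonzero duration.

\subsubsection{Boundedness of the motion}

It is convenient to introduce
\begin{equation}
c={y_m\over\tau},\qquad
\sigma(y)=kR\left({1\over y_*}-{1\over y}\right),\qquad
\lambda={R\,(k-k_c)\over y_*}.
\end{equation}
Equation~(\ref{dilation}) gives $v=R(c-\dot y)/y-R/\tau$, and likewise
$V=Rc/y_*-R/\tau$. Therefore
\begin{equation}
\dot F=\sigma\,(c-\dot y)+(K+\lambda)\,\dot y,\qquad
\dot Z=c\,\sigma(y),\qquad Z\equiv F-kR\ln(y/y_*).
\label{Z}
\end{equation}

The force increases whenever $F<\min F_s$ and decreases whenever
$F>\max(F_s+\nu Vy/R)$, the extrema being taken over $0\le y\le y_m$. It is
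therefore bounded. The quantity $Z$ decreases where $y<y_*$, and $Z\le F$ where
$y\ge y_*$, so $Z$ is bounded above. Consequently $y$ stays away from zero.
Finally, $y$ cannot exceed $y_m$, where $\dot y\le0$. Every motion thus remains
in a compact set, for any $k>0$.

\subsubsection{Lyapunov function}

We define a rescaled compaction rate and a force deficit by
\begin{equation}
q={\nu(y)\over\nu_*}\,\dot y,\qquad \delta=[F_s(y)-F]_+ .
\end{equation}
Both are locally Lipschitz functions of $(y,F)$. In stick and in slip alike,
$F=F_0+Ky-\nu_*q-\delta$. Equation~(\ref{Z}) then gives, at almost every time,
\begin{equation}
\nu_*\dot q+\dot\delta=-\lambda\dot y-\sigma\,(c-\dot y).
\label{qdot}
\end{equation}

Since $v\ge0$, we have $q\le q_s(y)\equiv\nu(y)(y_m-y)/\nu_*\tau$, with
equality when the plate is stuck. The function $q_s$ is strictly decreasing,
because $\nu_*\tau q_s'=\nu_1y_m-\nu_0-2\nu_1y<0$ for $y>0$. This has two
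consequences. First, $q<q_s(0)\le c$. Second, $q\ge0$ and $\dot q\le0$ wherever
$\delta>0$.

Now consider
\begin{equation}
{\cal L}=\nu_*G(q)+\delta\,G'(q)+B(y),\qquad
G(q)=-q-c\ln\left(1-{q\over c}\right),\qquad
B(y)=\int_{y_*}^y{\nu(y')\over\nu_*}\,\sigma(y')\,dy' .
\label{lyapunov}
\end{equation}
Here $G'=q/(c-q)$ and $G''=c/(c-q)^2$. Each term of ${\cal L}$ is nonnegative,
and ${\cal L}$ vanishes only at the fixed point. The middle term is the one
that takes care of the stick phases. Using $\dot B=\sigma q$ and
Eq.~(\ref{qdot}),
\begin{equation}
\dot{\cal L}=G'\,(\nu_*\dot q+\dot\delta)+\sigma q+\delta\,G''\dot q
={q\,[\,\sigma(\dot y-q)-\lambda\dot y\,]\over c-q}+\delta\,G''\dot q .
\end{equation}
We substitute $\dot y=q\nu_*/\nu$ and
$\sigma\,(\nu-\nu_*)=kR\nu_1(y-y_*)^2/yy_*$, and obtain the exact relation
\begin{equation}
\dot{\cal L}=-{q^2\over\nu\,(c-q)}
\left[\lambda\nu_*+kR\nu_1{(y-y_*)^2\over y\,y_*}\right]
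+{c\,\delta\,\dot q\over(c-q)^2}.
\label{Ldot}
\end{equation}
The last term is never positive. Hence ${\cal L}$ cannot increase when
$k\ge k_c$.

\subsubsection{Stability and nature of the transition}

To prove (i), note first that ${\cal L}$ has a strict minimum at the fixed
point, which is therefore stable. The limit set of a bounded motion is
invariant, and ${\cal L}$ is constant on it \cite{LaSalle}. Along an orbit in
this set, both terms of Eq.~(\ref{Ldot}) vanish. If $\lambda>0$ this requires
$\dot y=0$. If $\lambda=0$ and $\nu_1>0$ it requires $(y-y_*)\dot y=0$. In
either case $y$ is constant. Since $Z$ is bounded, Eq.~(\ref{Z}) then forces
$y=y_*$, so the limit set is the fixed point.

To prove (ii), we linearize Eq.~(\ref{qdot}) about steady sliding, where
$\delta=0$. Perturbations proportional to $e^{\alpha t}$ satisfy
\begin{equation}
\nu_*\alpha^2+\lambda\alpha+{kRc\over y_*^2}=0 .
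\label{linear}
\end{equation}
For $\lambda<0$ both roots have positive real parts, so the fixed point cannot
belong to the limit set of any other motion. By the Poincar\'e-Bendixson
theorem \cite{GH}, that limit set is a periodic orbit.

For (iii), the roots of Eq.~(\ref{linear}) cross the imaginary axis
transversally at $k_c$, with frequency $\omega=(k_cRc/\nu_*y_*^2)^{1/2}$. A
small oscillation has $\delta=0$ and $y-y_*=a\cos\omega t$, up to relative
corrections of order $a$ and $\lambda$. By Eq.~(\ref{Ldot}), the change of
${\cal L}$ in one turn is
\begin{equation}
-{\pi\omega a^2\over c}
\left[\lambda+{k_cR\nu_1a^2\over4\nu_*y_*^2}\right]
+O(a^5,\lambda a^3,\lambda^2a^2).
\end{equation}
The term in $a^4$ is nonzero and stabilizing. The Hopf theorem \cite{GH} then
gives a unique, stable small cycle for $k$ just below $k_c$. Setting the
bracket to zero yields Eq.~(\ref{amplitude}).

For (iv), we have $q=\dot y$, and at $k=k_c$ the function
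${\cal L}_0=\nu_0G(q)+B(y)$ is conserved as long as $\delta=0$. It is strictly
convex and diverges on the boundary of the region $y>0$, $q<c$, so its level
curves are closed. Let ${\cal L}_c$ be the lowest level that touches the line
$q=(y_m-y)/\tau$, on which $v=0$. The curves with
$0<{\cal L}_0\le{\cal L}_c$ lie on or below this line. Their largest $y$ occurs
at $q=0$ and so does not exceed $y_m$. They contain no fixed point and are
therefore periodic orbits.

A motion that starts outside these orbits stays outside, so
${\cal L}\ge{\cal L}_c$ on its limit set. No point of that set has $y=y_m$. By
Eq.~(\ref{dilation}), the orbit through such a point would have $v=0$ at all
earlier times, and $F$ would be unbounded along it. For $y<y_m$, the last term
of Eq.~(\ref{Ldot}) is strictly negative whenever $\delta>0$. An orbit in the
limit set therefore has $\delta=0$ at all times and runs through a complete
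level curve of ${\cal L}_0$. This is possible only if
${\cal L}\le{\cal L}_c$, so the limit set is the outermost periodic orbit.

Finally, let $\nu_1=0$ and $k<k_c$. On a periodic orbit with $\delta=0$
throughout, Eq.~(\ref{Ldot}) would make ${\cal L}$ increase strictly in each
period. Every periodic orbit must therefore include an interval with
$\delta>0$.

In summary, stable steady sliding never coexists with stick-slip motion in this
family of laws. If $\nu$ is constant, stick-slip motion appears at full
strength as soon as the threshold is crossed. If $\nu=\mu\Gamma$ with $\chi>0$,
as the pore flow requires, a smooth oscillation first grows continuously from
zero.

\section{DISCUSSION AND CONCLUSION}
\subsection{Recapitulation of the main results and comparison with experiment}

\subsubsection{Main results}

The following results are consequences of the assumptions of Sec.~II.

(1) The friction obeys Eq.~(\ref{law}), and its only hydrodynamic coefficient
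lies between the bounds of Eq.~(\ref{bounds}).

(2) The transient force has a single maximum, which passes from a static
plateau to the square-root law of Eq.~(\ref{Fv}) as $V$ increases.

(3) Steady sliding is globally stable for
$k\ge\chi Mg\,y_m/[R(R+V\tau)]$ and unstable otherwise, provided that
$\chi y_m/R\le\mu_d$. This threshold does not depend on $\Gamma$.

\subsubsection{Comparison with the measurements}

We use only numbers stated in the text and captions of Ref.~\cite{GLG}; we have
not fitted its curves. The plate has $L=8.15$~cm, $W=5.28$~cm, and
$Mg=0.142$~N. The layer has $H=3$~mm, bead diameter $d=103~\mu$m, and solid
fraction $\phi=0.63\pm0.02$. In the reference run, $\mu_d=0.236$, $R=59~\mu$m,
$\Delta h\simeq5~\mu$m, and $V=28.17~\mu$m/s.

Equation~(\ref{rectangle}) gives $P=59.8~{\rm cm}^4$ and $I=77.7~{\rm cm}^3$,
so that $199~{\rm cm}^3\le Q\le249~{\rm cm}^3$. The permeability was not
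measured. We estimate it from the Kozeny-Carman relation \cite{Carman},
$\kappa=d^2(1-\phi)^3/180\phi^2=7.5\times10^{-12}~{\rm m}^2$. With
$\eta=10^{-3}$~Pa\,s we find
\begin{equation}
\Gamma=(2.65\mbox{--}3.30)\times10^4~{\rm kg/s},\qquad
\mu_d\Gamma=(6.3\mbox{--}7.8)\times10^3~{\rm kg/s},\qquad
\Pi=1.2\mbox{--}1.5 .
\end{equation}
The uncertainty in $\phi$ adds about $25\%$ to these ranges. Even before $\chi$
is specified, the suction accounts for about two thirds of the measured $\nu$.

The constant $\chi$ can be estimated from a separate test in Ref.~\cite{GLG},
in which a similarly prepared layer sustained static forces up to about
$1.15F_d$. Equation~(\ref{static}) then gives $\chi\simeq0.42$. The measured
force was only roughly linear in $\dot h$, and we compare its slope with
$\nu_{\rm peak}$ of Eq.~(\ref{nupeak}). The reported overshoot of $0.012$~N
corresponds to $\dot h/V\simeq0.04$ at the peak, which enters only as a small
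correction to $\mu$. The results are as follows.

\begin{center}
\begin{tabular}{lcc}
\hline
 & $\nu_{\rm peak}$ ($10^3$~kg/s) & Right side of Eq.~(\ref{work})\\
\hline
$\chi=0.42$ (static test) & 8.8--10.5 & 1.8--2.1\\
$\chi=1$ (Taylor) & 12.4--14.2 & 2.5--2.8\\
Measured slope and work ratio \cite{GLG} & $10.7\pm0.5$ & about 2\\
\hline
\end{tabular}
\end{center}

For $\chi=0.42$ the agreement is within the uncertainty of the permeability.
The last column also explains why the excess work was found to be about twice
the gain in potential energy: the additional work is spent against the suction
and the friction that it causes. The two columns come from the same transient,
however, and are not independent tests.

\subsubsection{Limitations}

Equations~(\ref{dilation}) and (\ref{mu}) are assumed rather than derived, and
we neglect any effect of the suction on the dilation law. Reference~\cite{GLG}
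reported a dependence of $\Delta h$ on the load that would amount to about
$1~\mu$m at the peak suction, whereas Ref.~\cite{Divoux} found no significant
dependence on the load or the viscosity.

Elastic storage in the layer would delay the suction by a time of order
$\Gamma H/EA$, where $E$ is the modulus of the packing. For $E=1$~MPa this is
$0.02$~s, much less than $R/V\simeq2$~s in the reference run. Storage will
eventually limit the square-root law at high velocity. Leakage along the rough
face of the plate would lower $\Gamma$.

The theory does not describe the creep under static load, or the nonzero
intercept of the measured overshoot as a function of $\Delta h$. We have not
shown that the periodic orbit below $k_c$ is unique, apart from the small cycle
near threshold.

\subsection{Comparison to previous work}

The two friction laws contrasted in Ref.~\cite{GLG} are the two terms of
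Eq.~(\ref{twoterms}). A well drained test at high stress has $\Pi\ll1$ and sees
only the first. A wide, light plate on fine beads can have $\Pi>1$. No new
property of the grains at low stress is needed to account for the difference.
The absence of suction in steady sliding is consistent with the finding
\cite{Divoux} that $\mu_d$ is independent of the viscosity and of the size of
the plate.

Reference~\cite{GLG} suggested that Eq.~(\ref{empirical}) would also describe
dry beads. Our calculation predicts that the suction term is about 55 times
smaller in air, if the air can be treated as incompressible. The values of
$\nu$ used in Ref.~\cite{LZH} to fit dry and wet experiments, $90$ and
$10^4$~kg/s, have a ratio of this order. Since the two experiments differed in
other ways, this is only suggestive.

In spring-block models of dilatant faults and landslides, the liquid is
exchanged across the layer, often through a prescribed rate constant
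\cite{Segall,Iverson}. Here it must travel along the layer, so that the size
and shape of the plate control the force. Sarma {\it et al.} \cite{Sarma}
recently treated drainage along a thin dilating layer in one dimension, for
failure caused by injection. A related flow governs the lifting of objects from
a porous seabed \cite{Mei}. Equation~(\ref{bounds}) covers a plate of any convex
shape, and it bounds the error of the thin-layer approximation.

Closed orbits at the critical stiffness, and Lyapunov functions built from the
corresponding first integral, are known for dry rate-and-state friction
\cite{Gu,Ranjith}. We have borrowed that strategy. Those laws have no true
stick phase and no pore fluid, both of which are included in
Eq.~(\ref{lyapunov}). The first integral in statement (iv) explains why the
bifurcation coefficient of Ref.~\cite{LZH} vanished, and shows that the
coefficients of all higher orders vanish as well. Statement (i) shows that the
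hysteresis found numerically in that work cannot occur in the inertia-free
equations.

\subsection{Conclusion}

The dependence of immersed granular friction on the dilation rate can be
accounted for by the flow of liquid into the shear zone. Its coefficient
follows from the geometry, the viscosity, and the permeability, and the
calculated value is close to the measured one. The resulting law is simple
enough for its peak force and its global stability to be established
analytically.

The explanation can be tested with existing equipment. The suction term should
be proportional to the viscosity. It should be smaller by factors of about 4
and 24 for beads of $200$ and $500~\mu$m than for beads of $103~\mu$m. It
should fall sharply when the plate is made narrower, and nearly vanish if the
plate is made freely permeable. Most directly, a pressure gauge in the plate of
Ref.~\cite{GLG} should record a suction that follows $dh/dt$, with a mean value
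over the plate of about 8~Pa at the peak of the force.

\end{document}
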